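\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{maintheorem}{Main Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf Neighborly Families of Congruent Convex 3-Polytopes\\ Without the Helix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Erickson's theorem that any number of congruent
convex polytopes can be placed in $\R^3$ so that every two share a facet.
The original proof analyzes the Voronoi diagram of points on a helix. Ours
uses only the inequality $(t-i)^2(t-j)^2\ge 0$ and continuity. We build a
single nearly flat polytope that carries all the required contacts in $n$
small clusters around its rim, and each of its $n$ copies uses a different
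cluster. The same argument yields symmetric polytopes and works in higher
dimensions.
\end{abstract}

\section{Introduction and History}

Convex $3$-polytopes form a \emph{neighborly} family if the intersection of
any two of them is two-dimensional. Tietze~\cite{tietze}, and later
Besicovitch~\cite{besicovitch}, showed that such a family can have any finite
number of members. Convenient examples come from the moment curve
$(t,t^2,t^3)$: Dewdney and Vranch~\cite{dv} and Seidel~\cite{seidel} proved
that points on its positive branch have pairwise adjacent Voronoi regions.
This is closely related to the neighborliness of cyclic polytopes, which Gale~\cite{gale}
derived from the fact that a product of squares is never negative.

These constructions do not give congruent polytopes. The question whether
congruence limits the size of a neighborly family goes back to Danzer,
Gr\"unbaum, and Klee~\cite{dgk}. Zaks and Linhart~\cite{zaks86} showed that
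the analogous question has a negative answer in dimensions four and higher.
In dimension three, Zaks~\cite{zaks87} found a family of eight prisms, and a
finite bound was conjectured~\cite{zaks87,cfg}. Erickson~\cite{erickson}
refuted the conjecture in 2001; a later version of his paper is joint with
Kim~\cite{ek}.

\begin{maintheorem}[Erickson]
For every $n\ge 1$, there are $n$ congruent convex $3$-polytopes in $\R^3$
that form a neighborly family. Moreover, the intersection of any two of them
is a facet of both.
\end{maintheorem}

Erickson takes the Voronoi regions of equally spaced points on the helix
$(t,\cos t,\sin t)$. A screw motion makes these regions congruent, and the
work lies in showing that they touch. For this he proves, by counting the
intersections of a sinusoid and a parabola with multiplicity, that certain
bitangent spheres meet the helix nowhere else. He then determines the
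Delaunay triangulation and truncates the regions. The shortest earlier proof
that we know is a variant due to Zaks, reported in~\cite{erickson}. It keeps
the helix and the bitangent spheres, but avoids the triangulation by marking
a triangle in each contact facet and passing to convex hulls. Voronoi
diagrams of screw orbits also appear in the work of Bochi\c{s} and
Santos~\cite{bs} on stereohedra.

In Section~\ref{S:main} we prove the Main Theorem with no helix, spheres,
trigonometry, or derivatives. The idea is that congruence need not come from
a symmetry of the family. We start with the contacts of an ordinary,
non-congruent neighborly family and shrink them toward a point. We then attach
the contacts of the $i$th member to the $i$th of $n$ points on a circle, and
take one convex hull. The $i$th copy of this hull touches the other copies
with its $i$th cluster of contacts, while its remaining clusters stay out of
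the way. The cost is that our polytope may have $3n(n-1)$ vertices, whereas
Erickson's has $O(n)$.

Two ingredients are borrowed. Lemma~\ref{L:triangles} is Gale's product of
squares in rescaled coordinates, and the use of convex hulls of triangles is
Zaks'. The step that we believe to be new is merging $n$ different shapes
into one. Its nearest precedent is Zaks' symmetrization
procedure~\cite{zaks86}, which combines an unbounded polyhedron with a distant
reflected copy of itself. No result from these papers is assumed below.

Erickson also proved symmetric and higher-dimensional versions of his theorem.
We recover the first at the end of Section~\ref{S:main} and the second in
Section~\ref{S:higher}.

\section{The Main Theorem}
\label{S:main}

We may assume $n\ge 2$. Write $[n]=\{1,\dots,n\}$, and let $\eps>0$ be a
parameter that will be fixed later. To each point $p=(x,y,z)$ we associate the
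polynomial
\[
   f_p(t)=\eps^2t^4+\eps x\,t^3+y\,t^2+z\,t .
\]
We say that $p$ \emph{selects} a set $S\subseteq[n]$ if $S$ is exactly the set
of minimizers of $f_p$ on $[n]$. For $i\ne j$, the difference
\[
   \Delta_{ij}(p)=f_p(j)-f_p(i)
\]
is an affine function of $p$ in which $z$ has the nonzero coefficient $j-i$,
so its zero set is a plane. We need points that select a given pair, and
points that select a given single index.

\begin{lemma}\label{L:triangles}
For each pair $\{i,j\}\subseteq[n]$ and each $\eps>0$, we can choose a
nondegenerate triangle $T_{ij}=T_{ji}$ whose vertices select $\{i,j\}$, in such a
way that these vertices tend to the origin as $\eps\to0$.
\end{lemma}

\begin{proof}
Expand $(t-i)^2(t-j)^2=t^4+a_3t^3+a_2t^2+a_1t+a_0$, and let
$c=(\eps a_3,\eps^2a_2,\eps^2a_1)$. Then
\[
   f_c(t)=\eps^2(t-i)^2(t-j)^2-\eps^2a_0 ,
\]
so $c$ selects $\{i,j\}$. By continuity, so does every point of the plane
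$\Delta_{ij}=0$ that is close enough to~$c$. Take three non-collinear such
points within distance $\eps$ of $c$, and note that $c\to0$.
\end{proof}

Let $H_i$ be the open half-plane $\{(x,y,-2iy)\mid x\in\R,\ y>0\}$. Its
boundary is the $x$-axis.

\begin{lemma}\label{L:halfplane}
If a point $p$, depending on $\eps$, tends to a point of $H_i$ as $\eps\to0$,
then $p$ selects $\{i\}$ for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
If the limit is $(x,y,-2iy)$, then $f_p(t)-f_p(i)\to y(t-i)^2$, which is
positive for $t\ne i$.
\end{proof}

Now fix distinct points $w_1,\dots,w_n$ on a circle $C$. For each $i$, fix a
rigid motion $g_i$ that takes $w_i$ to the origin and the rest of $C$ into
$H_i$; that is, $g_i$ lays the circle in this half-plane, tangent to the
$x$-axis at the origin. These motions do not depend on $\eps$. Define
\[
   P=\conv\bigcup_{l\in[n]}\ \bigcup_{m\ne l} g_l^{-1}(T_{lm})
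   \qquad\text{and}\qquad
   P_i=g_i(P).
\]
The polytopes $P_1,\dots,P_n$ are congruent by definition.

The polytope $P_i$ is the convex hull of the vertices of the triangles
$g_ig_l^{-1}(T_{lm})$. Call these vertices the \emph{generators} of $P_i$.
They are of two kinds.
\begin{itemize}\itemsep=0pt
\item If $l=i$, the triangle is $T_{im}$, and its vertices select $\{i,m\}$.
\item If $l\ne i$, its vertices tend to $g_ig_l^{-1}(0)=g_i(w_l)\in H_i$, so
they select $\{i\}$ once $\eps$ is small.
\end{itemize}
The $n$ polytopes have finitely many generators in all, so we can fix one
$\eps$ that is small enough for each of them.

Let $j\ne i$. By the list above, $\Delta_{ij}$ is zero at the vertices of
$T_{ij}$ and positive at every other generator of $P_i$, including those of
the second kind, which exist because $n\ge2$. Hence $P_i$ is a
three-dimensional polytope in the halfspace $\Delta_{ij}\ge0$, and it meets
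the plane $\Delta_{ij}=0$ exactly in the facet $T_{ij}$. Since
$\Delta_{ji}=-\Delta_{ij}$, the polytope $P_j$ lies in the opposite halfspace
and has the same facet. Therefore $P_i\cap P_j=T_{ij}$, and the Main Theorem
is proved.\qed

\medskip
The argument is unaffected if we add to $P$ further clusters that shrink to
unused points of $C$. This gives the symmetric version
\cite[Theorem~3]{erickson}.

\begin{theorem}
The polytopes in the Main Theorem can be chosen so that each is invariant
under a reflection in a plane, a half-turn about a line, and a reflection in
a point.
\end{theorem}

\begin{proof}
The four maps $(x,y,z)\mapsto(ax,by,az)$ with $a,b\in\{1,-1\}$ form a group
$\Gamma$ that contains a symmetry of each required type. Let $C$ be the unit
circle in the $xy$-plane, choose $w_1,\dots,w_n$ in the open first quadrant,
and replace $P$ by $\conv\bigcup_{\gamma\in\Gamma}\gamma(P)$. If $\gamma$ is
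not the identity, then $\gamma(w_l)$ is a point of $C$ outside that quadrant.
Thus each new generator of $P_i$ tends to a point $g_i(\gamma(w_l))\in H_i$,
and so selects $\{i\}$ for small $\eps$. The rest of the proof is unchanged.
\end{proof}

\section{Higher Dimensions}
\label{S:higher}

Following~\cite{erickson}, call a family of convex $d$-polytopes in $\R^d$
\emph{strictly $k$-neighborly} if every $k$ members have a
$(d-k+1)$-dimensional intersection and no $k+1$ members have a common point.
Erickson treats the case $d=2k-1$ with a generalized helix
\cite[Theorem~7]{erickson}. We need only multiply $k$ squares instead of two.

\begin{theorem}
Let $n\ge k\ge2$, $d\ge 2k-1$, and $0\le r<d$ be integers. Then $\R^d$
contains a strictly $k$-neighborly family of $n$ congruent convex
$d$-polytopes, each invariant under reflection in an $r$-flat. The
intersection of any $k$ of them is a simplex that is a face of all $k$.
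\end{theorem}

\begin{proof}
For $p=(x_1,\dots,x_d)$, let
\[
   f_p(t)=\eps^2t^{2k}+\eps\sum_{m=3}^{2k-1}x_mt^m+x_2t^2+x_1t ,
\]
and define selection and $\Delta_{ij}$ as before. For each $k$-element set
$S\subseteq[n]$, comparing coefficients gives a point $c$, all of whose
coordinates are $O(\eps)$, such that $f_c(t)$ differs from
$\eps^2\prod_{s\in S}(t-s)^2$ by a constant. This point selects $S$. The
condition that $f_p$ be constant on $S$ consists of $k-1$ affine equations in
$p$, so it defines a flat through $c$ of dimension at least $d-k+1$. In this
flat we choose a $(d-k+1)$-simplex $T_S$ whose vertices select $S$ and lie
within distance $\eps$ of $c$. Lemma~\ref{L:halfplane} holds, with the same
proof, for the half-planes
\[
   H_i=\{(-2iy,\,y,\,x,\,0,\dots,0)\mid x\in\R,\ y>0\}.
\]

Let $C$ be the unit circle in the $x_1x_2$-plane, choose distinct points
$w_1,\dots,w_n\in C$ with positive first coordinate, and choose the motions
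$g_i$ as before. Let $\sigma$ negate the first $d-r$ coordinates. This
reflection in an $r$-flat preserves $C$ and sends each $w_l$ to a point with
negative first coordinate. To ensure full dimension, let $D$ be a $d$-simplex
within distance $\eps$ of the center of $C$. Set
\[
   X=D\cup\bigcup_{S}\,\bigcup_{l\in S}g_l^{-1}(T_S),
   \qquad
   P_i=g_i\bigl(\conv(X\cup\sigma(X))\bigr).
\]
These are congruent $d$-polytopes with the required symmetry. The generators
of $P_i$ are the vertices of the simplices $T_S$ with $i\in S$, together with
points that tend to the image under $g_i$ of the center of $C$ or of a point
of $C\setminus\{w_i\}$. All these limits lie in $H_i$. Fix $\eps$ so small
that, for every $i$, the latter generators select $\{i\}$.

Let $R\subseteq[n]$ have $k$ or $k+1$ elements, and let $i\in R$. Each
$\Delta_{ij}$ is nonnegative on $P_i$, and the sum
$\sum_{j\in R\setminus\{i\}}\Delta_{ij}$ vanishes at precisely those
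generators that select a superset of $R$. So the face of $P_i$ on which this
sum vanishes is $T_R$ if $|R|=k$, and is empty if $|R|=k+1$. On $P_i\cap P_j$
we have both $\Delta_{ij}\ge0$ and $\Delta_{ij}=-\Delta_{ji}\le0$, so
$\bigcap_{j\in R}P_j$ is contained in this face. Conversely, if $|R|=k$, then
$T_R\subseteq P_j$ for every $j\in R$.
\end{proof}

\end{document}
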